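# A short proof of the wedge-local Haag–Ruelle theorem, valid in all Lorentz frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duell proved that velocity-ordered $n$-particle scattering states exist and have Fock scalar products in massive wedge-local quantum field theory. We give a short, self-contained proof. It rests on one lemma: an operator that annihilates the vacuum asymptotically annihilates every ordered state of particles that it outruns. Three choices of this operator give convergence, the Fock formula and independence of the Lorentz frame. The argument also removes the restriction to upright wedges or adapted frames, which proves an extension suggested by Duell.

## 1. Introduction

### Known results

Haag [H] and Ruelle [R] constructed multi-particle scattering states in local quantum field theory. Borchers, Buchholz and Schroer [BBS] showed how operators in opposite wedges create two-particle states. This method was applied to wedge-local models in [GL]. It does not extend directly to three particles, because three wedges cannot be mutually spacelike.

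Duell [D1] solved the $n$-particle problem by *swapping*: each one-particle vector is created both from a wedge and from an opposite wedge. His results are as follows, in the numbering of the arXiv version.

* His main theorem, Theorem 7, gives convergence for every wedge. It gives the Fock formula for *upright* wedges, whose edge is parallel to the time-zero hyperplane.
* Theorem 15 treats other wedges by passing to a frame in which they are upright.
* Theorem 20 shows that all such frames give the same states.

A footnote in [D1, §4.2] suggests, from preliminary computations, that all other frames should work too. See also the thesis [D3]. Duell and Dybalski [DD] apply the theorem, quoting it from [D1]. I know of no proof other than Duell's, and of no proof of the suggested extension.

### What is new

**A shorter proof.** Sections 3 and 4 prove Duell's Theorems 7 and 15, stated together as Theorem A. The analytic estimates are proved as well. We use the spectral theorem and elementary Fourier analysis, and no result of [D1] or of local scattering theory.

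**A stronger conclusion.** One more application of the same lemma gives Theorem B. Convergence and the Fock formula hold for every wedge and every frame, under a weaker, frame-independent ordering condition. Each particle may even have its own frame.

| Step | In [D1] | Here |
|---|---|---|
| Commutator decay | Almost wedge-local approximants, dispersive Klein–Gordon bounds, then a second approximation (Lemmas 8, 10, 28; Corollary 11) | Integration by parts in one oscillatory integral |
| Many-particle argument | Three swapping inductions with commutator expansions | Lemma 3, whose proof has two steps |
| Fock formula | Contracts the slowest pair, which stands at opposite ends of the product, using a "quasi-totality" lemma | Contracts the fastest pair, which is already adjacent |
| Change of frame | Paths in the stabilizer of the wedge and new estimates for derivatives along them (Remark 17 to Theorem 20) | A partition of unity and a rescaling of time |

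Swapping, and its combination with Cook's method, are Duell's ideas; our convergence step reorganizes his. The ordering relation is from [BBS]. The momentum-space form (3) of the creation operators goes back to Hepp [He]. Lemmas 1 and 2 are of a standard kind, and commutators at unequal times were used for another purpose in [D2]. The contribution here is to isolate Lemma 3 and to derive the Fock formula and the change of frame from it.

## 2. Setting and statements

We work in Minkowski space $\mathbb R^d$, with $d=s+1\ge2$. A *frame* is a system of linear coordinates in which $p\cdot x=p^0x^0-\mathbf p\cdot\mathbf x$ and $x^0$ increases towards the future.

Fix a wedge $W$ whose edge contains the origin. This means that in some frame
$$W=\{x:\ |x^0|<\mathbf e\cdot\mathbf x\}$$
for a unit vector $\mathbf e$. Such frames are called *upright*. The set $W$ is an open convex cone.

Let $U(x)=e^{iP\cdot x}$ be a strongly continuous unitary representation of the translations on a Hilbert space $\mathcal H$, with spectral measure $E$. Put
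$$\alpha_x=\operatorname{Ad}U(x),\qquad H_m=\{p:\ p^0>0,\ p^2=m^2\},\qquad E_m=E(H_m).$$
We make two assumptions.

* **Spectrum.** $E(\{0\})=|\Omega\rangle\langle\Omega|$ for a unit vector $\Omega$, and for some $M>m>0$,
$$\operatorname{sp}P\subset\{0\}\cup H_m\cup\{p:\ p^0>0,\ p^2\ge M^2\}.$$
* **Wedge algebra.** $\mathfrak M$ is a von Neumann algebra on $\mathcal H$ with $\alpha_x(\mathfrak M)\subset\mathfrak M$ for $x\in W$.

A *swapping pair* consists of $A\in\mathfrak M$ and an operator $A^\perp$ in the commutant $\alpha_a(\mathfrak M)'$, for some $a\in\mathbb R^d$, such that
$$E_mA\Omega=E_mA^\perp\Omega .$$

This covers the setting of [D1]. For a wedge-local net $\mathfrak A$ and a wedge $\mathcal W$, take $\mathfrak M=\mathfrak A(\mathcal W)$ and let $W$ be the translate of $\mathcal W$ with the origin on its edge. Locality and covariance give $\mathfrak A(\mathcal W'+a)\subset\alpha_a(\mathfrak M)'$.

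### Creators

For a Schwartz function $g$, write
$$A(g)=\int g(x)\,\alpha_x(A)\,dx,\qquad \hat g(p)=\int e^{ip\cdot x}g(x)\,dx .$$
A *creator* $B$ is specified by four data:

* a swapping pair $(A,A^\perp)$;
* a Schwartz function $\chi$ with $\operatorname{supp}\hat\chi\subset G:=\{p:\ p^0>0,\ 0<p^2<M^2\}$;
* a wave function $F\in C_c^\infty(H_m)$, which we take to be nonzero (otherwise everything vanishes);
* a frame.

In that frame, put $\omega(\mathbf p)=\sqrt{\mathbf p^2+m^2}$ and $\tilde f(\mathbf p)=F(\omega(\mathbf p),\mathbf p)$, and define
$$f(t,\mathbf x)=\int\frac{d^sp}{(2\pi)^s}\,e^{i\mathbf p\cdot\mathbf x-i\omega(\mathbf p)t}\tilde f(\mathbf p),\qquad
B_t=\int d^sx\,f(t,\mathbf x)\,\alpha_{(t,\mathbf x)}\big(A(\chi)\big).$$
Define $B_t^\perp$ in the same way from $A^\perp$. The *velocity support* and the *one-particle vector* of $B$ are
$$V=\{p/p^0:\ p\in\operatorname{supp}F\}\subset\mathbb R^d,\qquad \psi=F(P)\hat\chi(P)E_mA\Omega .$$
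The compact set $V$ depends on the frame. The vector $\psi$ does not, and Lemma 1 shows that $B_t\Omega=\psi$ for all $t$.

These are the operators $B_\tau(f)$ of [D1]. His $B^\Lambda_\tau(f)$ is a creator in the frame with coordinates $\Lambda^{-1}x$. By invariance of $d^sp/p^0$, its wave function is $F(p)=\tilde f(\mathbf p)\,p^0/(\Lambda^{-1}p)^0$, and $V$ is his $\mathcal V_f^\Lambda$.

A list of creators $B_1,\dots,B_n$, possibly empty, is *ordered* if
$$V_k-V_{k+1}\subset W\qquad(1\le k<n).$$
Since $W+W\subset W$, it follows that $V_j-V_k\subset W$ for all $j<k$.

**Theorem A** (Duell). *Let all creators be formed in one frame.*

*(i) For every ordered list, the norm limit*
$$\Psi=\lim_{t\to\infty}B_{1,t}\cdots B_{n,t}\Omega \tag{1}$$
*exists. The error is $O(t^{-N})$ for every $N$.*

*(ii) If the frame is upright, the limits for two ordered lists of lengths $n'$ and $n$ satisfy*
$$\langle\Psi',\Psi\rangle=\delta_{nn'}\prod_{k=1}^n\langle\psi_k',\psi_k\rangle. \tag{2}$$

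*The same holds for $t\to-\infty$ with the ordering reversed.*

For $p,q\in H_m$, write $p\succ q$ if $cp-q\in W$ for some $c>0$. For sets, $\succ$ means that this holds for all pairs of elements. The relation involves no frame.

**Theorem B.** *Let $B_1,\dots,B_n$ be creators, each formed in an arbitrary frame of its own, with*
$$\operatorname{supp}F_1\succ\dots\succ\operatorname{supp}F_n .$$
*Then the limit (1) exists, with error $O(t^{-N})$ for every $N$, and any two such limits satisfy (2). In particular, $\Psi$ depends only on $\psi_1,\dots,\psi_n$. The same holds for $t\to-\infty$ with the ordering reversed.*

Every ordered list satisfies the hypothesis of Theorem B, because $W$ is a cone. So uprightness can be dropped from Theorem A(ii).

## 3. Two facts about creators

A family $X=(X_t)$ of operators, vectors or numbers is *tempered* if $\|X_t\|$ grows at most polynomially as $t\to\infty$. We write
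$$X\approx Y\quad\text{if}\quad\|X_t-Y_t\|=O(t^{-N})\text{ for every }N.$$
This relation is preserved by products and scalar products with tempered families. Hence, for a given tempered $Y$, the tempered families $X$ with $[X,Y]\approx0$ form a unital algebra. We often omit the index $t$.

The two smearings in the definition of $B_t$ combine into a single convolution. Taking its Fourier transform gives $B_t=A(g_t)$ and $B_t^\perp=A^\perp(g_t)$, where
$$\hat g_t=h\,e^{it\phi},\qquad h(p)=\hat\chi(p)\tilde f(\mathbf p),\qquad \phi(p)=p^0-\omega(\mathbf p). \tag{3}$$
Here $h\in C_c^\infty(G)$. We read off three properties.

* The families $B$ and $B^\perp$ are tempered. Indeed, $(1+|x|)^{d+1}|g_t(x)|\le C\sum_{|\beta|\le d+1}\|\partial^\beta\hat g_t\|_1$, so $\|g_t\|_1\le C'(1+|t|)^{d+1}$.
* The map $t\mapsto g_t$ is smooth into Schwartz space, so $B_t$ is smooth in norm. Its derivative $\dot B$ is again a creator with the same $V$: replace $\hat\chi$ by $i\phi\hat\chi$.
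* The Minkowski gradient of $\phi$ is $(1,\mathbf p/\omega(\mathbf p))$. It lies in $V$ for $p\in\operatorname{supp}h$.

**Lemma 1.** *For all $t$ and all $\eta\in E_m\mathcal H$,*
$$B_t\Omega=B_t^\perp\Omega=\psi,\qquad B_t^*\Omega=0,\qquad B_t^*\eta=\langle\psi,\eta\rangle\Omega .$$

*Proof.* We have $A(g)\Omega=\hat g(P)A\Omega$ and $A(g)^*=A^*(\bar g)$. The set $G$ meets $\operatorname{sp}P$ only in $H_m$, where $\phi=0$, and $-G$ does not meet $\operatorname{sp}P$. This proves the first two claims.

For Schwartz functions $u,w$, a change of variables gives
$$\hat u(P)A(g_t)\hat w(P)=\iint\kappa(y,z)\,U(y)AU(z)\,dy\,dz,$$
where $\kappa(y,z)=\int u(y-x)g_t(x)w(z+x)\,dx$. Thus $\hat\kappa(p,q)=\hat u(p)\hat g_t(p-q)\hat w(q)$.

Let $K\subset H_m$ and $L\subset\operatorname{sp}P\setminus\{0\}$ be compact. For $q\in L$ and $k\in G$ we have $(q+k)^2>q^2\ge m^2$, so $K-L$ misses $\operatorname{supp}h$. Choose $\hat u$ and $\hat w$ equal to $1$ on $K$ and $L$, and supported so close to them that $\hat\kappa=0$. Then $E(K)B_tE(L)=0$. Letting $K$ and $L$ increase, we obtain
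$$E_mB_t=E_mB_tE(\{0\})=|\psi\rangle\langle\Omega|.$$
The adjoint of this identity is the third claim. ∎

**Lemma 2.** *Let $B_1,B_2$ be creators in any frames, and let $c_1,c_2\in\mathbb R$ satisfy $c_1V_1-c_2V_2\subset W$. Then*
$$[B_{1,c_1t},B^\perp_{2,c_2t}]\approx0,\qquad[B^*_{1,c_1t},B^\perp_{2,c_2t}]\approx0 .$$

*Proof.* Let $A_2^\perp\in\alpha_a(\mathfrak M)'$. Then $\alpha_{x_2}(A_2^\perp)$ commutes with $\alpha_{x_1}(\mathfrak M)$ outside the set
$$D=\{(x_1,x_2):\ x_1-x_2-a\notin W\}.$$
So both commutators have norm at most $2\|A_1\|\|A_2^\perp\|\int_D|I_t|\,dx_1dx_2$, where
$$I_t=g_{1,c_1t}(x_1)\,g_{2,c_2t}(x_2)=\int\frac{dp_1\,dp_2}{(2\pi)^{2d}}\,h_1(p_1)h_2(p_2)\,e^{iS},\qquad S=\sum_{j=1,2}\big(c_jt\,\phi_j(p_j)-p_j\cdot x_j\big).$$

Fix a Euclidean norm on $\mathbb R^d$. On the support of the integrand, the length of $\nabla S$ is comparable to
$$r=|c_1tv_1-x_1|+|c_2tv_2-x_2|,$$
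where $v_j\in V_j$ is the Minkowski gradient of $\phi_j$ at $p_j$. Let $\delta>0$ be the distance from the compact set $c_1V_1-c_2V_2$ to the complement of the cone $W$. On $D$, the triangle inequality gives
$$r\ge\delta t-|a|\qquad\text{and}\qquad r\ge|x_1|+|x_2|-Ct .$$
Put $\lambda=t+|x_1|+|x_2|$. For large $t$, these two bounds give $|\nabla S|\ge\varepsilon\lambda$ with a fixed $\varepsilon>0$.

Every derivative of $S$ in $(p_1,p_2)$ is $O(\lambda)$ on the support. Integrate by parts $N$ times, using the Euclidean identity $e^{iS}=-i|\nabla S|^{-2}\,\nabla S\cdot\nabla e^{iS}$. This gives $|I_t|\le C_N\lambda^{-N}$ on $D$. Hence $\int_D|I_t|=O(t^{2d-N})$ for every $N>2d$. ∎

## 4. Proof of Theorem A

In the next lemma, the induction absorbs one particle at a time into the operator $X$.

**Lemma 3** (vacuum lemma). *Let $B_1,\dots,B_n$ be ordered. Let $X$ be tempered, with $[X,B_k^\perp]\approx0$ for all $k$. Then*
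$$X\Omega\approx0\quad\Longrightarrow\quad XB_1\cdots B_n\Omega\approx0 .$$

*Proof.* The case $n=0$ is trivial. For $n\ge1$,
$$XB_1\Omega=XB_1^\perp\Omega\approx B_1^\perp X\Omega\approx0 .$$
By Lemma 2 we also have $[XB_1,B_k^\perp]\approx0$ for $k\ge2$. So the induction hypothesis applies to $XB_1$ and the list $B_2,\dots,B_n$. ∎

### (i) Convergence

We show by induction on $n$ that $B_1\cdots B_n\Omega\approx\Psi$ for a fixed vector $\Psi$. This is trivial for $n=0$. Suppose that $B_2\cdots B_n\Omega\approx\Phi$ for a fixed vector $\Phi$, and take
$$X=\dot B_1 .$$
Lemma 1 gives $X\Omega=0$, and Lemma 2 gives $[X,B_k^\perp]\approx0$ for $k\ge2$. By Lemma 3,
$$\tfrac{d}{dt}\,B_{1,t}\Phi\approx\dot B_1B_2\cdots B_n\Omega\approx0 .$$
Integrating in $t$, we find that $B_1\Phi\approx\Psi$ for a fixed vector $\Psi$. Hence $B_1\cdots B_n\Omega\approx B_1\Phi\approx\Psi$.

### (ii) The Fock formula

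If one list is empty, (2) follows from $\|\Omega\|=1$ and $B_t^*\Omega=0$. Suppose both are nonempty.

In the upright frame, put $\nu(x)=\mathbf e\cdot\mathbf x/x^0$. Velocity supports lie in $\{x^0=1\}$, so $V-V'\subset W$ means exactly that $\min\nu(V)>\max\nu(V')$.

Exchanging the two lists conjugates both sides of (2), so we may assume $\min\nu(V_1')\ge\min\nu(V_1)$. Then both $V_1-V_k$ and $V_1'-V_k$ lie in $W$ for $k\ge2$. Take
$$X=B_1'^{\,*}B_1-\langle\psi_1',\psi_1\rangle .$$
Lemma 1 gives $X\Omega=0$, and Lemma 2 gives $[X,B_k^\perp]\approx0$ for $k\ge2$. By Lemma 3, $XB_2\cdots B_n\Omega\approx0$. Taking the scalar product with $B_2'\cdots B_{n'}'\Omega$ yields
$$\langle B_1'\cdots B_{n'}'\Omega,\;B_1\cdots B_n\Omega\rangle\approx\langle\psi_1',\psi_1\rangle\,\langle B_2'\cdots B_{n'}'\Omega,\;B_2\cdots B_n\Omega\rangle .$$
Repeating this until one list is empty proves (2).

### Incoming states

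Replace every $B_t$ and $B_t^\perp$ by $B_{-t}$ and $B_{-t}^\perp$. Lemma 1 is unchanged. Changing the signs of $c_1,c_2$ shows that Lemma 2 holds for the new families with $-W$ in place of $W$. The wedge $-W$ has the same upright frames and defines the reversed ordering. So the proof applies verbatim. ∎

## 5. Proof of Theorem B

Fix an upright frame and define $\nu$ as above. In this frame, for $p,q\in H_m$,
$$p\succ q\quad\Longrightarrow\quad p/p^0-q/q^0\in W. \tag{4}$$
Indeed, let $w=cp-q\in W$ with $c>0$. Since $|\nu(q)|<1$,
$$cp^0\big(\nu(p)-\nu(q)\big)=\mathbf e\cdot\mathbf w-\nu(q)\,w^0>0 .$$

Let $C_k$ be the creator with the same swapping pair, $\chi_k$ and $F_k$ as $B_k$, but formed in the fixed upright frame. It has the same one-particle vector $\psi_k$. By (4), the list $C_1,\dots,C_n$ is ordered. We claim that
$$B_1\cdots B_n\Omega\approx C_1\cdots C_n\Omega. \tag{5}$$

We use induction on $n$, the case $n=0$ being trivial. By the induction hypothesis and Theorem A(i), there are fixed vectors $\Phi$ and $\Psi$ with
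$$B_2\cdots B_n\Omega\approx C_2\cdots C_n\Omega\approx\Phi,\qquad C_1\Phi\approx\Psi .$$
It remains to show that $B_1\Phi\approx\Psi$.

*Localization.* Write $v(p)$ for $p/p^0$ computed in the frame of $B_1$, and $V(C_k)$ for the velocity support of $C_k$. For each $p_*\in\operatorname{supp}F_1$ there is $c>0$ with $c\,v(p_*)\in V(C_1)$. The condition
$$c\,v(p)-V(C_k)\subset W\qquad(k=2,\dots,n) \tag{6}$$
therefore holds at $p=p_*$. It also holds near $p_*$, because $W$ is open and the sets $V(C_k)$ are compact.

Both $B_1\Phi$ and $\Psi$ are linear in $F_1$, and shrinking $\operatorname{supp}F_1$ preserves the ordering. By a finite smooth partition of unity, we may thus assume that (6) holds on all of $\operatorname{supp}F_1$ with a single $c>0$.

*Rescaling.* Take
$$X_t=B_{1,ct}-C_{1,t}.$$
Lemma 1 gives $X\Omega=0$. Lemma 2, together with (6) and the ordering of the $C_k$, gives $[X,C_k^\perp]\approx0$ for $k\ge2$. By Lemma 3, $X\Phi\approx XC_2\cdots C_n\Omega\approx0$. Hence
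$$B_{1,ct}\Phi\approx C_{1,t}\Phi\approx\Psi .$$
The vectors $\Phi$ and $\Psi$ do not depend on $t$, so we may replace $t$ by $t/c$. This gives $B_{1,t}\Phi\approx\Psi$ and proves (5).

Convergence and formula (2) now follow from (5) and Theorem A in the fixed upright frame. If two lists have the same one-particle vectors, then (2) gives $\|\Psi-\Psi'\|^2=0$. Incoming states are treated as in Section 4. ∎

**Remark.** Swapping is a hypothesis of both theorems, as it is in [D1, Theorem 7]. Since we only need $A^\perp$ to lie in a commutant, enough swapping pairs exist even without wedge duality. The argument is Buchholz's, reported in [D1, Lemma 4].

Suppose that $\Omega$ is cyclic and separating for $\mathfrak M$, as it is under the axioms of [D1]. By Tomita–Takesaki theory [BR, §2.5], the modular conjugation satisfies $J\mathfrak MJ=\mathfrak M'$, and the entire analytic elements of the modular group $\sigma$ form a weakly dense $*$-subalgebra of $\mathfrak M$. For such an element $A$, the operator $A^\perp=J\sigma_{-i/2}(A^*)J\in\mathfrak M'$ satisfies $A^\perp\Omega=A\Omega$. So the one-particle vectors of creators are dense in $E_m\mathcal H$. This remark is not used in the proofs above.
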